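\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\M}{\mathrm{M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\title[Symmetric matrices over non-real rings]{Minimal and characteristic polynomials of symmetric matrices over non-real rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative ring in which $-1$ is a sum of squares, for instance any ring of characteristic two. We show that a monic $f\in R[X]$ of degree $n$ is the minimal polynomial of a symmetric matrix over $R$ exactly when the ideal $(2,f,f')$ contains the square of a monic polynomial of degree less than $n$. For fields of characteristic two, this is a theorem of Berhuy. In characteristic two, the size $2n$ suffices, and this is optimal for all $n\geq 3$. The noetherian domains of characteristic two over which the size $n$ always suffices are the fields and the Dedekind domains with perfect residue fields. Over these rings, we find all the similarity classes of symmetric matrices. We also show that, over rings of characteristic two, the optimal size for realizing an integral element of degree $n$ as an eigenvalue is $n+2\lfloor n/2\rfloor$.
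\end{abstract}

\maketitle

{\it Keywords: }Symmetric matrices, Minimal polynomial, Eigenvalues, Transfer, Dedekind domains, Self-dual lattices

{\it 2020 MSC Codes: }11C20, 15A18, 15B33, 11E39, 13F05

\tableofcontents

{\bf Notation. }We adopt the following conventions.

\begin{itemize}
\item The base ring $R$ is commutative, unital and nonzero. Fields count as Dedekind domains. Matrices have size at least $1$.

\item The characteristic polynomial of $M\in\M_n(R)$ is $\chi_M$. A monic $f\in R[X]$ is the \emph{minimal polynomial} of $M$ if it generates the ideal $\{P\in R[X]\mid P(M)=0\}$. Derivatives are taken with respect to $X$.

\item A \emph{form} is a symmetric bilinear form. We write $\langle a_1,\ldots,a_n\rangle$ for a diagonal form, $m\times b$ for the orthogonal sum of $m$ copies of $b$, and $\HH$ for the form $x_1y_2+x_2y_1$ on $R^2$. A \emph{unit form} is a form having an orthonormal basis.
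\end{itemize}

\section{Introduction}

Over a field in which $-1$ is a sum of squares, the minimal polynomials of symmetric matrices are known. In characteristic different from two, Krakowski (\cite{Kra}) showed that all non-constant monic polynomials occur, and Bender (\cite{Ben2}) studied the size of the matrices. In characteristic two, Berhuy (\cite{Ber}) showed that the only exceptions are the products of pairwise distinct inseparable irreducible polynomials, and that any other monic polynomial of degree $n$ is obtained in size $n$. Over a quadratically closed field of characteristic two, every matrix is even similar to a symmetric one (see \cite[Lemma 6]{Rom}).

Over rings, the general results we know of concern a weaker question: does $f$ \emph{divide} the characteristic polynomial of a symmetric matrix? Bass, Estes and Guralnick (\cite{BEG}) answered it for Dedekind domains. Kummer (\cite{Kum}) obtained a positive answer for strictly real rooted polynomials over any domain, hence for all monic polynomials over a domain in which $-1$ is a sum of squares. Removing the extra factor is harder. Hanselka (\cite{Han}) did so for characteristic polynomials over $\mathbb{R}[t]$. Over $\mathbb{Z}$, the description of minimal polynomials conjectured by Estes and Guralnick (\cite{EG}) turned out to be false (see \cite{MY}).

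We extend Berhuy's theorem from fields of characteristic two to all commutative rings in which $-1$ is a sum of squares. These include the rings of positive characteristic, the $p$-adic integers, and the rings of integers of totally imaginary number fields. Call a monic polynomial $f\in R[X]$ of degree $n\geq 1$ \emph{admissible} if
$$g^2\in(2,f,f')\quad\mbox{for some monic }g\in R[X]\mbox{ of degree }<n.$$
Polynomials of odd degree are admissible. Over a field of characteristic two, admissibility is Berhuy's condition (Remark \ref{fields}). Over a ring, it cannot be tested on the residue fields (Example \ref{quad}).

\begin{thm}\label{main1}
Let $R$ be a ring in which $-1$ is a sum of $s$ squares, and let $f\in R[X]$ be monic of degree $n\geq 1$. The following are equivalent:
\begin{enumerate}
\item $f$ is the minimal polynomial of a symmetric matrix over $R$;
\item $f(M)=0$ for some symmetric matrix $M$ over $R$;
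\item $f$ is admissible.
\end{enumerate}
When they hold, the matrix in (1) may be taken of size $2^sn$, hence of size $2n$ if $R$ has characteristic two. For each $n\geq 3$, the size $2n$ is optimal over $k[t]$, for any imperfect field $k$ of characteristic two.
\end{thm}

The assumption on $R$ cannot be weakened: $X^2+1$ is always admissible, and it kills a symmetric matrix only if $-1$ is a sum of squares.

\begin{coro}\label{coro1}
Let $R$ be any ring. All non-constant monic polynomials of $R[X]$ are minimal polynomials of symmetric matrices over $R$ if and only if every element of $R$ is a sum of squares.
\end{coro}

The next theorem says exactly how far Berhuy's size $n$ extends among noetherian domains. It also prescribes all the invariant factors of the matrix, and not only its minimal polynomial.

\begin{thm}\label{main2}
Let $R$ be a noetherian domain of characteristic two, with fraction field $K$. The following are equivalent:
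\begin{enumerate}
\item $R$ is a Dedekind domain, and $R/\fp$ is perfect for every nonzero prime ideal $\fp$;
\item for all $n$, every $A\in\M_n(K)$ whose minimal polynomial is an admissible polynomial of $R[X]$ is similar over $K$ to a symmetric matrix of $\M_n(R)$;
\item for all $n$, every admissible polynomial of degree $n$ is the minimal polynomial of a symmetric matrix of $\M_n(R)$.
\end{enumerate}
\end{thm}

Condition (1) holds for all fields, perfect or not, and for the coordinate rings of smooth affine curves over perfect fields. When it holds, the condition on $A$ in (2) is also necessary, by Theorem \ref{main1} and because $R$ is integrally closed.

\begin{coro}\label{coro2}
Let $R$ satisfy the conditions of Theorem \ref{main2}.
\begin{enumerate}
\item The characteristic polynomials of symmetric matrices over $R$ are exactly the admissible polynomials.
\item Let $\theta$ be an element of an algebraic closure of $K$, integral over $R$, with minimal polynomial $f$ of degree $n$. The least size of a symmetric matrix over $R$ with eigenvalue $\theta$ is $n$ if $f$ is admissible, and $n+1$ otherwise.
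\end{enumerate}
\end{coro}

Imperfect residue fields create a second obstruction, which we determine for separable polynomials.

\begin{thm}\label{main3}
Let $R$ be any Dedekind domain of characteristic two, and let $f\in R[X]$ be monic, non-constant, and separable over the fraction field. Then $f$ is the characteristic polynomial of a symmetric matrix over $R$ if and only if $f$ is admissible and the artinian ring $R[X]/(f,f')$ has an ideal equal to its own annihilator.
\end{thm}

Finally, we settle the size in the divisibility question. As recalled in \cite{Ber}, the bound coming from \cite[(9.4)]{BEG} over a field of characteristic two is $2n+1$, and Berhuy lowered it to $n+1$. Over rings, the answer is as follows.

\begin{thm}\label{main4}
Let $R$ be a ring in which $-1$ is a square, for instance a ring of characteristic two. Every monic $f\in R[X]$ of degree $n\geq1$ divides the characteristic polynomial of a symmetric matrix over $R$ of size $n+2\lfloor n/2\rfloor$.

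For each $n$ and each imperfect field $k$ of characteristic two, there is an irreducible $f$ of degree $n$ over $k[t]$ for which no smaller size is possible.
\end{thm}

As in \cite{Ben1,Ben2,Ber,Han}, symmetric matrices will come from $R[X]$-modules carrying a unit form. The main new step is Proposition \ref{key}. It translates admissibility into the existence of a transfer, \emph{possibly degenerate}, whose values are squares modulo $2$. We then repair the degeneracy, by doubling the module or by enlarging a lattice.

\section{Bilinear forms and symmetric matrices over a ring}

Let $V$ be an $R[X]$-module with a unit form for which $X$ is self-adjoint. In an orthonormal basis, the matrix $M$ of $X$ is symmetric, and $P(M)=0$ if and only if $PV=0$. We therefore need ways to recognize unit forms.

Let $b$ be a form on an $R$-module $V$. A \emph{root} of $b$ is a linear form $\psi:V\to R$ such that
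$$b(x,x)\equiv\psi(x)^2 \pmod{2R}\quad\mbox{for all }x\in V.$$
Modulo $2$, both sides are additive and homogeneous of degree two in $x$, so it suffices to check this on generators of $V$. An orthogonal sum of forms with roots $\psi_i$ has the root $\sum\psi_i$.

The first two lemmas are classical computations (compare \cite{MH}).

\begin{lem}\label{basic}
\begin{enumerate}
\item We have $\langle1\rangle\perp\HH\simeq\langle1,1,-1\rangle$.
\item If $-1$ is a sum of $s$ squares, then $2^{s-1}\times\langle-1\rangle$ is a unit form.
\end{enumerate}
\end{lem}

\begin{proof}
If $(e,u,v)$ is the standard basis of $\langle1\rangle\perp\HH$, the basis $(e+u,e-v,e+u-v)$ gives (1). For (2), write $-1=a_1^2+\cdots+a_s^2$, and set
$$P_1=(a_1),\qquad P_j=\begin{pmatrix}P_{j-1}&a_jI\\ a_jI&-P_{j-1}\end{pmatrix}.$$
By induction, $P_j$ is symmetric of size $2^{j-1}$, and $P_j^2=(a_1^2+\cdots+a_j^2)I$. Hence $P_s^tP_s=-I$.
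\end{proof}

\begin{lem}\label{double}
Let $V$ be free with basis $(e_1,\ldots,e_n)$, and let $b$ be a form on $V$, possibly degenerate, with a root $\psi$ such that $\psi(e_1)=1$. Then the form
$$\widehat b\bigl((x,\xi),(y,\eta)\bigr)=b(x,y)+\xi(y)+\eta(x)$$
on $V\oplus V^*$ is isomorphic to $n\times\langle1,-1\rangle$.
\end{lem}

\begin{proof}
Replacing $e_i$ by $e_i-\psi(e_i)e_1$, we may assume that $\psi(e_i)=0$ for $i\geq2$. The Gram matrix of $b$ can then be written $T=E+U+U^t$, where $E=\mathrm{diag}(1,0,\ldots,0)$ and $U\in\M_n(R)$. Now
$$\begin{pmatrix}I&-U^t\\0&I\end{pmatrix}\begin{pmatrix}T&I\\I&0\end{pmatrix}\begin{pmatrix}I&0\\-U&I\end{pmatrix}=\begin{pmatrix}E&I\\I&0\end{pmatrix}.$$
Thus $\widehat b$ is the orthogonal sum of $(n-1)\times\HH$ and of the form with Gram matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, which is isomorphic to $\langle1,-1\rangle$. Apply Lemma \ref{basic}(1) $n-1$ times.
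\end{proof}

Over a field, the next lemma is the criterion used in \cite{Ber}.

\begin{lem}\label{unit}
Let $R$ be a Dedekind domain of characteristic two, and let $b$ be a unimodular form on a finitely generated projective module $\Lambda$. If $b$ has a root $\psi$ which takes the value $1$, then $b$ is a unit form.
\end{lem}

\begin{proof}
Write $\psi=b(c,-)$ with $c\in\Lambda$, and let $\psi(x)=1$. Since $\psi(c)=b(c,c)=\psi(c)^2$, we have $\psi(c)\in\{0,1\}$. If $\psi(c)=1$, set $F=Rc$. If $\psi(c)=0$, the vectors $x$ and $x+c$ are orthonormal, and we let $F$ be their span. In both cases $F$ is nonzero, has an orthonormal basis and contains $c$. Hence $\Lambda=F\perp F^\perp$, and $F^\perp\subset\ker\psi$ is unimodular and alternating.

If $F^\perp\neq0$, its rank is at least two, so it has a free direct summand $Ru$ of rank one by Steinitz's theorem. By unimodularity, $b(u,v)=1$ for some $v\in F^\perp$, and $Ru+Rv\simeq\HH$ splits off. By induction, $F^\perp$ is a sum of copies of $\HH$. Lemma \ref{basic}(1) finishes the proof.
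\end{proof}

The idea of producing eigenvalues by embedding a form into a unit form is well known (see \cite{BEG,Kum}). We will use the following version.

\begin{lem}\label{extend}
Let $C\in\M_n(R)$, and let $W$ be an $N\times n$ matrix with a left inverse. If $W^tWC$ is symmetric, then $\chi_C$ divides $\chi_M$ for some symmetric $M\in\M_N(R)$.
\end{lem}

\begin{proof}
Let $ZW=I_n$. The matrix
$$M=WCZ+(WCZ)^t-Z^t(C^tW^tW)Z$$
is symmetric and satisfies $MW=WC$. Over each local ring of $R$, the columns of $W$ extend to a basis, in which $M$ is block triangular with first block $C$. So the remainder of $\chi_M$ modulo $\chi_C$ is locally zero, hence zero.
\end{proof}

All our lower bounds will come from a single obstruction.

\begin{prop}\label{obst}
Let $R$ be a ring of characteristic two, let $M$ be a symmetric matrix over $R$, and let $\fm$ be a maximal ideal of $R[X]$ containing $\chi_M$ and $\chi_M'$. Then $\chi_M$ and $\chi_M'$ are linearly dependent in the $R[X]/\fm$-vector space $\fm/\fm^2$.
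\end{prop}

\begin{proof}
We work in $\mathcal O=R[X]_\fm$, whose maximal ideal we still denote by $\fm$. Set $B=XI-M$ and $c=(1,\ldots,1)^t$. Since $\adj(B)$ is symmetric and $2=0$, we have
$$\chi_M'=\Tr(\adj(B))=c^t\adj(B)c.$$
Lift a basis of a complement of the radical of $B$ modulo $\fm$, and split off its span. We get an invertible $U$ such that $U^tBU=\mathrm{diag}(B_1,B_2)$, where $B_1$ is invertible (possibly empty) and $B_2$ has entries in $\fm$. As $\chi_M\in\fm$, the block $B_2$ is not empty. If its size is at least two, then $\chi_M\in\fm^2$ and we are done.

Otherwise $B_2=(u)$, where $u\mathcal O=\chi_M\mathcal O$. Let $d$ be the last coordinate of $U^tc$. Then
$$\det(U)^2\chi_M'=(U^tc)^t\,\adj(U^tBU)\,(U^tc)\equiv\det(B_1)d^2\pmod{u\mathcal O}.$$
Since $\chi_M'\in\fm$, we get $d\in\fm$, and so $\chi_M'\in\chi_M\mathcal O+\fm^2$.
\end{proof}

\section{Construction of transfers and lattices}

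Let $f\in R[X]$ be monic of degree $n\geq1$, let $S=R[X]/(f)$, and let $\alpha\in S$ be the class of $X$. The \emph{transfer} of a linear form $\varphi:S\to R$ is the form $\varphi_*:(x,y)\mapsto\varphi(xy)$. Multiplication by $\alpha$ is self-adjoint for it.

Being monic, $f$ is invertible in $R((X^{-1}))$. Let $\res$ denote the coefficient of $X^{-1}$. Each $w\in R[X]$ defines a linear form
$$s_w:S\to R,\qquad s_w(P(\alpha))=\res(wP/f).$$

\begin{lem}\label{sw}
\begin{enumerate}
\item The form $(s_1)_*$ is unimodular. Each linear form on $S$ is equal to $s_w$ for a unique $w$ of degree $<n$, and $s_w(1)$ is the coefficient of $X^{n-1}$ in $w$.
\item Assume that $R$ has characteristic two and that $w,g$ have degree $<n$. Then $s_g$ is a root of $(s_w)_*$ if and only if $(wf)'=g^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $s_1(\alpha^j)=0$ for $j<n-1$ and $s_1(\alpha^{n-1})=1$. So the Gram matrix of $(s_1)_*$ in the basis $(1,\ldots,\alpha^{n-1})$ has determinant $\pm1$. Since $s_w(x)=s_1(w(\alpha)x)$, this gives (1).

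For (2), note that $w/f=\sum_{j\geq0}s_w(\alpha^j)X^{-j-1}$, and likewise for $g$. Differentiating the first series and squaring the second, we get
$$\frac{(wf)'}{f^2}=\sum_{j\geq0}s_w(\alpha^{2j})X^{-2j-2},\qquad \frac{g^2}{f^2}=\sum_{j\geq0}s_g(\alpha^j)^2X^{-2j-2}.$$
The claim follows, because the $\alpha^j$ generate $S$.
\end{proof}

\begin{prop}\label{key}
Let $R$ be any ring. Then $f$ is admissible if and only if there are linear forms $\varphi,\psi:S\to R$ such that $\psi$ is a root of $\varphi_*$ and $\psi(1)=1$.
\end{prop}

\begin{proof}
If $2R=R$, both conditions hold trivially. Otherwise, each of them holds over $R$ if and only if it holds over $R/2R$, since monic polynomials and linear forms on the free module $S$ can be lifted, keeping $\psi(1)=1$. So we may assume that $R$ has characteristic two.

Given $\varphi$ and $\psi$, write $\varphi=s_w$ and $\psi=s_g$ with $w,g$ of degree $<n$. By Lemma \ref{sw}, $g$ is monic of degree $n-1$ and $g^2=w'f+wf'$. Hence $f$ is admissible.

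Conversely, let $g^2=uf+vf'$ with $g$ monic of degree $<n$. After multiplying $g$ by a power of $X$, we may assume that $\deg g=n-1$. Set $W=Xu+(Xv)'$. Second derivatives vanish in characteristic two, so
$$g^2=(Xg^2)'=(Xuf)'+(Xv)'f'=(Wf)'.$$
Write $W=qf+w$ with $\deg w<n$. Then $g^2-(wf)'=q'f^2$. The left-hand side has degree $<2n$ and $f^2$ is monic, so $q'=0$ and $(wf)'=g^2$. By Lemma \ref{sw}, we may take $\varphi=s_w$ and $\psi=s_g$.
\end{proof}

\begin{rem}\label{fields}
If $n$ is odd, $f'$ is congruent modulo $2$ to a monic polynomial of degree $n-1$, so $f$ is admissible.

Let now $R$ be a field of characteristic two. If $f'\neq0$, a scalar multiple of $f'$ is monic, and $f$ is admissible. If $f'=0$, admissibility means that $f$ divides the square of a monic polynomial of smaller degree, that is, that $f$ is not squarefree. A squarefree polynomial has zero derivative exactly when all its irreducible factors do. So the non-admissible polynomials are the exceptions found in \cite{Ber}.
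\end{rem}

Until the end of this section, $R$ is a Dedekind domain of characteristic two, with fraction field $K$. By a \emph{space} we mean a triple $(V,b,\psi)$, where:
\begin{itemize}
\item $V$ is a $K[X]$-module of finite dimension over $K$, killed by a monic polynomial of $R[X]$;
\item $b$ is a non-degenerate $K$-valued form on $V$ for which $X$ is self-adjoint;
\item $\psi:V\to K$ is a root of $b$.
\end{itemize}
A finitely generated $R[X]$-submodule $\Lambda$ of $V$ is finitely generated over $R$. It is \emph{integral} if $b(\Lambda,\Lambda)\subset R$, and it is a \emph{lattice} if it spans $V$. Thus our lattices are always stable under $X$. The dual
$$\Lambda^\#=\{x\in V\mid b(x,\Lambda)\subset R\}$$
of a lattice is a lattice. Duality is an involution which exchanges sums and intersections. The form $b$ is unimodular on a self-dual lattice.

\begin{lem}\label{lattices}
Let $(V,b,\psi)$ be a space.
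\begin{enumerate}
\item Every integral submodule is contained in an integral lattice.
\item If $V$ has a self-dual lattice, then every integral lattice is contained in a self-dual lattice.
\item If $R/\fp$ is perfect for every nonzero prime $\fp$, then $V$ has a self-dual lattice.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N$ be integral, and let $\Lambda$ be any lattice. Choose $d\in R\setminus\{0\}$ such that $d\,b(N+\Lambda,\Lambda)\subset R$. Then $N+d\Lambda$ is an integral lattice.

(2) Let $\Gamma$ be self-dual and let $\Lambda\subset\Lambda^\#$. The dual of $\Lambda+(\Gamma\cap\Lambda^\#)$ is $\Lambda^\#\cap(\Gamma+\Lambda)$, and these two lattices are equal by the modular law.

(3) The integral lattices containing a given one lie in its dual, so there is a maximal integral lattice $\Lambda$. Assume that $\Lambda^\#\neq\Lambda$. The torsion $R$-module $\Lambda^\#/\Lambda$ has finite length, so some $y\in\Lambda^\#$ generates in it a simple $R[X]$-module $R[X]/\fm$. Then $\fp=\fm\cap R$ is a nonzero prime. The field $R[X]/\fm$ is finite over $R/\fp$, hence perfect.

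For $z\in R[X]y$, we have $z\in\Lambda^\#$ and $\fp z\subset\Lambda$, so $\fp\, b(z,z)\subset R$. Thus $b(z,z)$ has valuation at least $-1$ at each nonzero prime. As $b(z,z)=\psi(z)^2$, it follows that $b(z,z)\in R$.

Now let $P\in R[X]$, and choose $Q\in R[X]$ such that $P-Q^2\in\fm$. Then $(P-Q^2)y\in\Lambda$, whence
$$b(y,Py)=b(Qy,Qy)+b(y,(P-Q^2)y)\in R.$$
Therefore $\Lambda+R[X]y$ is integral, which contradicts the maximality of $\Lambda$.
\end{proof}

Call a vector $x$ of a space \emph{good} if $\psi(x)=1$ and $R[X]x$ is integral.

\begin{prop}\label{good}
If a space has a self-dual lattice and a good vector, then it has a basis in which the matrix of $X$ is symmetric with entries in $R$.
\end{prop}

\begin{proof}
By Lemma \ref{lattices}(1) and (2), the good vector lies in a self-dual lattice $\Lambda$. Since $R$ is integrally closed, $\psi(\Lambda)\subset R$. By Lemma \ref{unit}, $\Lambda$ has an orthonormal basis, and this basis has the required property.
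\end{proof}

\begin{prop}\label{exist}
Let $V$ be a finite dimensional $K[X]$-module whose annihilator is generated by an admissible polynomial $f\in R[X]$. Then $V$ can be made into a space with a good vector.
\end{prop}

\begin{proof}
Consider first a module $K[X]/(\pi^e)$, with $\pi$ monic irreducible. Set
$$(w,g)=\begin{cases}(1,\ 0)&\mbox{if $\pi$ is inseparable,}\\
(\pi',\ \pi'\pi^{(e-1)/2})&\mbox{if $\pi$ is separable and $e$ is odd,}\\
(1+\pi'\pi^{e-1},\ \pi'\pi^{e-1})&\mbox{if $\pi$ is separable and $e$ is even.}\end{cases}$$
In each case $w$ and $g$ have degree $<\deg\pi^e$, $w$ is prime to $\pi$, and $(w\pi^e)'=g^2$. By Lemma \ref{sw}, the form $(s_w)_*$ is non-degenerate and has the root $s_g$, which is nonzero if $\pi$ is separable. Taking orthogonal sums, we can make any direct summand of $V$ into a space.

If $R$ is finite, then $R=K$ is a perfect field. The root just constructed on $V$ is then nonzero, and any $x$ with $\psi(x)=1$ is good.

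Assume now that $R$ is infinite. Since $K[X]/(f)$ is a direct summand of $V$, it is enough to treat the case $V=K[X]/(f)\supset S$. By the first paragraph, there is a non-degenerate transfer $(\varphi_0)_*$ on $V$ with a root $\psi_0$. Replacing $(\varphi_0,\psi_0)$ by $(d^2\varphi_0,d\psi_0)$ for a suitable nonzero $d\in R$, we may assume that both linear forms map $S$ into $R$. Let $\varphi,\psi$ be given by Proposition \ref{key} and extended to $V$, and let $u=\psi_0(1)$. For $r\in R$, set
$$\Phi_r=(1+ru)^2\varphi+r^2\varphi_0,\qquad\Psi_r=(1+ru)\psi+r\psi_0.$$
Then $\Psi_r$ is a root of $(\Phi_r)_*$, $\Psi_r(1)=1$ and $\Phi_r(S)\subset R$.

The Gram determinant of $(Y^2\varphi+Z^2\varphi_0)_*$ is a homogeneous polynomial in $Y,Z$, which does not vanish at $(0,1)$. The points $(1+ru:r)$ of $\mathbb P^1(K)$ are pairwise distinct. So $(\Phi_r)_*$ is non-degenerate for some $r$, and $1$ is then a good vector.
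\end{proof}

Suppose finally that $f$ is separable over $K$, and let $\Tr$ be the trace of $L=K[X]/(f)$ over $K$. Since $\Tr(x^2)=\Tr(x)^2$, the triple $(L,\Tr_*,\Tr)$ is a space. We call it the \emph{trace space} of $f$. By Euler's formula $\Tr=s_{f'}$ and Lemma \ref{sw}(1), we have $S^\#=f'(\alpha)^{-1}S$ in this space.

\begin{lem}\label{trace}
Let $f$ be separable over $K$.
\begin{enumerate}
\item Any space on which $X$ has characteristic polynomial $f$ is isomorphic to the trace space.
\item If $f$ is admissible, the trace space has a good vector.
\item The trace space has a self-dual lattice if and only if $R[X]/(f,f')$ has an ideal equal to its own annihilator.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi,\psi$ be linear forms on $L$ such that $\psi$ is a root of $\varphi_*$. Write $\psi(x)=\Tr(\nu x)$ with $\nu\in L$. Then $\varphi(x^2)=\Tr(\nu^2x^2)$. Since $L$ is \'etale, its squares span it over $K$, and therefore $\varphi(x)=\Tr(\nu^2x)$ for all $x$.

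In (1), the module is isomorphic to $L$, and its form $b$ is the transfer of $\varphi=b(1,-)$. Non-degeneracy forces $\nu\in L^\times$, and $x\mapsto\nu x$ is the desired isomorphism. In (2), take $\varphi,\psi$ from Proposition \ref{key}. Then $\Tr(\nu)=1$ and $\Tr(\nu^2S)\subset R$, so $\nu$ is good.

For (3), set $D=f'(\alpha)$. By Lemma \ref{lattices}(2), if there is a self-dual lattice, there is one between $S$ and $S^\#=D^{-1}S$. The lattices in this range are the $D^{-1}J$, where $J$ is an ideal of $S$ containing $D$, and they are permuted by duality. For $z\in S$, we have
$$D^{-1}z\in(D^{-1}J)^\#\iff D^{-2}zJ\subset S^\#\iff zJ\subset DS.$$
So $D^{-1}J$ is self-dual exactly when $J/DS$ is its own annihilator in $S/DS$.
\end{proof}

\section{Proof of the main theorems and examples}

We prove the results in the order of the introduction.

\begin{proof}[Proof of Theorem \ref{main1}]
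Clearly (1) implies (2). Assume (2), and define linear forms on $S=R[X]/(f)$ by
$$\varphi(P(\alpha))=P(M)_{11},\qquad\psi(P(\alpha))=\sum_jP(M)_{1j}.$$
Then $\psi(1)=1$. Since $P(M)$ is symmetric,
$$\varphi(P(\alpha)^2)=\sum_j\bigl(P(M)_{1j}\bigr)^2\equiv\psi(P(\alpha))^2\pmod{2R}.$$
By Proposition \ref{key}, $f$ is admissible.

Assume (3), and take $\varphi,\psi$ as in Proposition \ref{key}. Let $S$ act on $S^*$ by $(z\xi)(y)=\xi(zy)$. The $R[X]$-module $S\oplus S^*$ has annihilator $(f)$, and $X$ is self-adjoint for the form $\widehat b$ attached to $b=\varphi_*$. By Lemma \ref{double}, $\widehat b\simeq n\times\langle1,-1\rangle$. By Lemma \ref{basic}(2), $2^{s-1}\times\widehat b$ is a unit form, of rank $2^sn$. This proves (1), with the announced size.

It remains to prove optimality. Let $R=k[t]$, let $\delta\in k$ be a non-square, and let $n\geq3$. Set
$$f=(X^2+\delta)P+t,\qquad P=\begin{cases}X^{n-2}&\mbox{if $n$ is odd,}\\X^{n-2}+X^{n-3}&\mbox{if $n$ is even.}\end{cases}$$
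Then $P'$ is a power of $X$, so $f'=(X^2+\delta)P'$ is monic and $f$ is admissible. The polynomials $f,f'$ form a basis of $\fm/\fm^2$, where $\fm=(t,X^2+\delta)$. By Proposition \ref{obst}, $f$ is not the characteristic polynomial of a symmetric matrix. But $f$ is irreducible over $k(t)$, being monic of degree one in $t$. Hence a symmetric matrix over $R$ killed by $f$ has characteristic polynomial $f^r$ with $r\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro1}]
If $M$ is symmetric and $M^2=aI$, then $a=\sum_jM_{1j}^2$. Conversely, assume that every element of $R$ is a sum of squares. Then Theorem \ref{main1} applies, and every element is a square modulo $2$. Polynomials of odd degree are admissible. If $f$ has even degree $n$, then $f-Xf'$ is congruent modulo $2$ to a monic polynomial of $R[X^2]$ of degree $n$, hence to the square of a monic polynomial of degree $n/2$. So $f$ is admissible too.
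\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume (1), and let $X$ act on $V=K^n$ by $A$. By Proposition \ref{exist}, $V$ can be made into a space with a good vector. This space has a self-dual lattice by Lemma \ref{lattices}(3), and Proposition \ref{good} gives (2). Applying (2) to companion matrices, we get (3).

Assume (3). We may suppose that $R$ is not a field. For all $a,b\in R$, the polynomial $f=X^3+aX+b$ is admissible, so it is the characteristic polynomial of a symmetric matrix. Moreover, $(f,f')=(b,X^2+a)$. By Proposition \ref{obst}, $b$ and $X^2+a$ are linearly dependent in $\fm/\fm^2$, for every maximal ideal $\fm$ of $R[X]$ containing them.

Let $\fp$ be a maximal ideal of $R$. For $\fm=(\fp,X)$, we have $\fm/\fm^2=\fp/\fp^2\oplus(R/\fp)X$. It follows that any two elements $a,b\in\fp$ are dependent in $\fp/\fp^2$. Thus each $R_\fp$ is a discrete valuation ring, and $R$ is a Dedekind domain.

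Finally, suppose that $a\in R$ is not a square modulo $\fp$, and let $b\in\fp\setminus\fp^2$. Then $\fm=(\fp,X^2+a)$ is maximal. The elements $b$ and $X^2+a$ generate the maximal ideal of the two-dimensional local ring $R[X]_\fm$, so they are independent in $\fm/\fm^2$. This contradiction shows that $R/\fp$ is perfect.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro2}]
Part (1) follows from Theorems \ref{main1} and \ref{main2} and the Cayley--Hamilton theorem. For (2), note that $f\in R[X]$, and that $\theta$ is an eigenvalue of $M$ if and only if $f\mid\chi_M$. So the least size is at least $n$, with equality exactly when $f$ is admissible. If $f$ is not admissible, then $n$ is even, and $Xf$ is admissible because its degree is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $f=\chi_M$ with $M\in\M_n(R)$ symmetric. Then $f$ is admissible by Theorem \ref{main1}. With the standard form and the action of $M$, $K^n$ is a space, in which $R^n$ is a self-dual lattice. Parts (1) and (3) of Lemma \ref{trace} provide the required ideal. The converse follows from parts (2) and (3) of that lemma and Proposition \ref{good}.
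\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $m=\lfloor n/2\rfloor$ and $N=n+2m$. For $x=\sum_{i<n}x_i\alpha^i\in S$, set
$$\bar x=(x_1,\ldots,x_{n-1})^t,\qquad\varphi(x)=\Tr_{S/R}(x)-2mx_0.$$
Any square matrix $B$ satisfies $\Tr(B^2)\equiv\Tr(B)^2$ modulo $2$, so $\varphi$ is a root of $\varphi_*$. Moreover, $\varphi(1)=1$ if $n$ is odd, and $\varphi(1)=0$ if $n$ is even. Define a form $b_0$ and a linear map $\ell$ from $S$ to its underlying module by
$$\begin{array}{lll}b_0=\langle1\rangle,&\ell(x)=\varphi(x)&\mbox{if $n$ is odd,}\\
b_0=\langle1,-1\rangle,&\ell(x)=(\varphi(x)+x_0,\ x_0)&\mbox{if $n$ is even.}\end{array}$$
In both cases, the form $\beta(x,y)=\varphi(xy)-b_0(\ell(x),\ell(y))$ satisfies $\beta(x,x)\in2R$ and $\beta(1,y)=0$. Hence $\beta(x,y)=\bar x^t(U+U^t)\bar y$ for some square matrix $U$. The map
$$x\longmapsto(\ell(x),\bar x,U\bar x)$$
therefore carries $\varphi_*$ isometrically into $b_0\perp(n-1)\times\HH$. It has a left inverse, since $x$ can be recovered linearly from $\ell(x)$ and $\bar x$.

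As $-1$ is a square, the target is a unit form of rank $N$ by Lemma \ref{basic}. Let $W$ be the matrix of the map in the basis $(1,\ldots,\alpha^{n-1})$ and an orthonormal basis of the target, and let $C$ be the matrix of multiplication by $\alpha$. Then $W^tWC=(\varphi(\alpha^{i+j+1}))_{0\leq i,j<n}$ is symmetric, and Lemma \ref{extend} proves the first assertion.

Let now $R=k[t]$. Being imperfect, $k$ contains infinitely many non-squares. Choose distinct non-squares $\delta_1,\ldots,\delta_m$, and set
$$Q=\prod_{i=1}^m(X^2+\delta_i),\qquad f=\begin{cases}XQ+t&\mbox{if $n$ is odd,}\\Q+tX&\mbox{if $n$ is even.}\end{cases}$$
Then $f$ is irreducible, since it has degree one in $t$ with coprime coefficients. We have $(f,f')=(t,Q)$, so $f,f'$ form a basis of $\fm_i/\fm_i^2$, where $\fm_i=(t,X^2+\delta_i)$.

Suppose that $\chi_M=fh$ with $M$ symmetric. If $h\notin\fm_i$, then $fh$ and $f'h+fh'$ also form a basis of $\fm_i/\fm_i^2$, contrary to Proposition \ref{obst}. So $h$ lies in every $\fm_i$, which means that $Q$ divides the reduction of $h$ modulo $t$. As $h$ is monic, $\deg h\geq2m$, and $M$ has size at least $N$.
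\end{proof}

\begin{ex}\label{quad}
Let $f=X^2+aX+b$. Then $(2,f,f')=(2,a,X^2+b)$, so $f$ is admissible if and only if $b$ is a square modulo $(2,a)$. For instance, $X^2+t^2X+t$ kills no symmetric matrix over $\mathbb F_2[t]$, although it satisfies Berhuy's condition over $\mathbb F_2(t)$ and modulo every maximal ideal.

On the other hand, over any ring of characteristic two, $f$ divides the characteristic polynomial of
$$M=\begin{pmatrix}0&a&0&a^2+b\\a&a&1&a^2+b+1\\0&1&0&a\\a^2+b&a^2+b+1&a&a^3+ab\end{pmatrix}.$$
Indeed, $v_0=(1,1,0,0)^t$ and $v_1=(a,0,1,1)^t$ are part of a basis of $R^4$, and they satisfy $Mv_0=v_1$ and $Mv_1=av_1+bv_0$.
\end{ex}

Both conditions of Theorem \ref{main3} can be checked over the local rings $R_\fp$. For the first one, the polynomials $g$ of degree $<n$ with $g^2\in(f,f')$ form an $R$-module whose formation commutes with localization, and admissibility says that their coefficients of $X^{n-1}$ form the unit ideal. For the second one, $R[X]/(f,f')$ is the product of its localizations. Our last example shows that no criterion of this local kind exists for inseparable polynomials.

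\begin{ex}\label{nonlocal}
Let $k$ have characteristic two, let $\delta\in k$ be a non-square, and let $R\subset K=k(t)$ be the coordinate ring of $\mathbb P^1_k$ minus the closed point $t^2+\delta=0$. Let $\fp$ and $\fq$ be the primes $t=0$ and $t=\infty$. Set
$$a=\frac{t}{t^2+\delta},\quad b=\frac{\delta^2}{t^2+\delta},\quad h=X^2+aX+b,\quad\rho=X^2+\delta,\quad f=h\rho.$$
We claim that $f$ is the characteristic polynomial of a symmetric matrix over $R_\fr$ for every maximal ideal $\fr$, but not over $R$.

If $\fr\neq\fp$, then $e=b/a$ lies in $R_\fr$, and $h$ is the characteristic polynomial of $\left(\begin{smallmatrix}e&e\\e&e+a\end{smallmatrix}\right)$. Add the module $R_\fr[X]/(\rho)$ with the form $(s_1)_*\simeq\HH$, and apply Lemma \ref{basic}(1). If $\fr=\fp$, the polynomial $w=X+\delta t$ is invertible in $R_\fp[X]/(f)$, and $(wf)'=\rho^2$. So $(s_w)_*$ is unimodular with root $s_\rho$, and $s_\rho(\alpha)=1$. It is a unit form by Lemma \ref{unit}.

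Suppose now that $f=\chi_M$ with $M\in\M_4(R)$ symmetric. The space $K^4$ is the orthogonal sum of $\ker h(M)$ and $\ker\rho(M)$. The first summand is the trace space of $h$. The second one is $K[X]/(\rho)$ with a form $(s_w)_*$, where $\deg w\leq1$ and $(w\rho)'=w'\rho$ is a square. Hence $w\in K^\times$, and after rescaling the generator we may assume that $w\in R$. The lattice $\Lambda=R[X]/(h)\oplus R[X]/(\rho)$ is then integral, and
$$\Lambda^\#/\Lambda\simeq R[X]/(h,a)\oplus R[X]/(\rho,w).$$
By Lemma \ref{lattices}(2), $\Lambda$ lies in a self-dual lattice $\Gamma$. The $R[X]$-modules $\Gamma/\Lambda$ and $\Lambda^\#/\Gamma\simeq\mathrm{Hom}_R(\Gamma/\Lambda,K/R)$ have the same composition factors. So $\Lambda^\#/\Lambda$ has even length at each maximal ideal of $R[X]$.

Let $\fr$ have odd degree over $k$. Then $\delta$ is not a square in $R/\fr$, and $(\fr,\rho)$ is maximal. Since $aR=\fp\fq$, we have $R[X]/(h,a)\simeq R[X]/(\fp,\rho)\times R[X]/(\fq,X^2)$. So the length of $\Lambda^\#/\Lambda$ at $(\fr,\rho)$ is $v_\fr(w)+1$ if $\fr=\fp$, and $v_\fr(w)$ otherwise. Hence $\fp$ is the only point of odd degree of $\mathbb P^1_k$ at which $w$ has odd valuation. This is impossible, because the divisor of $w$ has degree zero.
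\end{ex}

\begin{rem}
We do not claim that the size $2^sn$ in Theorem \ref{main1} is optimal when $s\geq2$. In characteristic two, Theorem \ref{main1} describes the minimal polynomials over every ring, but we have described the characteristic polynomials only in the situations of Corollary \ref{coro2} and Theorem \ref{main3}.
\end{rem}

\end{document}
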